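\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[T1]{fontenc}

\newcommand{\segment}[2]{\subsection{#2}\label{#1}}
\theoremstyle{definition}
\newtheorem{sthm}[subsection]{Theorem}
\newtheorem{sprop}[subsection]{Proposition}
\newtheorem{slm}[subsection]{Lemma}
\newtheorem{sconj}[subsection]{Conjecture}

\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\Qp}{{\QQ_p}}
\newcommand{\Zp}{{\ZZ_p}}
\newcommand{\Gm}{{\mathbb{G}_m}}
\newcommand{\nN}{\mathfrak{n}}
\newcommand{\gG}{\mathfrak{g}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Li}{\operatorname{Li}}
\newcommand{\Liu}{\Li^{\mathfrak u}}
\newcommand{\logu}{\log^{\mathfrak u}}
\newcommand{\zeu}{\zeta^{\mathfrak u}}
\newcommand{\un}{\mathrm{un}}
\newcommand{\PL}{\mathrm{PL}}
\newcommand{\dR}{\mathrm{dR}}
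\newcommand{\st}{\mathrm{st}}
\newcommand{\cris}{\mathrm{cris}}
\newcommand{\ev}{\mathfrak{ev}}
\newcommand{\ep}{\varepsilon}

\title[Period generators in Chabauty--Kim theory]
{Period generators for the Goncharov quotient in computational Chabauty--Kim theory}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the point-counting theorem of Dan-Cohen and Corwin \cite{CDC2} for the thrice punctured line over an open subscheme of $\Spec \ZZ$. The odd components of the logarithm of the $p$-adic period point serve as generators of the mixed Tate Lie algebra. With these generators, the arithmetic of the polylogarithmic Chabauty--Kim loci reduces to one square linear system in each even weight. Two congruence tests then certify that all integral points have been found.
\end{abstract}

\maketitle

\section{Introduction}

Let $X = \PP^1 \setminus \{0,1,\infty\}$ and let $Z \subset \Spec \ZZ$ be open and nonempty. Continuing \cite{DCW, DC, CDC1}, Dan-Cohen and Corwin \cite{CDC2} turn Kim's method \cite{Kim} into an algorithm which computes polylogarithmic loci $X(\Zp)_n \supset X(Z)$ and compares them with a list of known points. Their main theorem says that the output is always $X(Z)$, and that three conjectures together guarantee halting.\footnote{The set $X(Z)$ can be found unconditionally using linear forms in logarithms \cite{deWeger}. The interest of the theorem is that it finds $X(Z)$ by computing Kim's loci. We use no Diophantine bounds.} Its proof is the construction of the algorithm. Here we give a simpler construction, which computes the same loci and halts under the same hypotheses.

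Most of the work in \cite{CDC2} goes into locating the $p$-adic period point of the mixed Tate Galois group in \emph{rational} coordinates. A basis of motivic polylogarithms over a smaller scheme is built by a recursion on coproducts, converted to a shuffle basis, and then descended to $Z$. The rational numbers which occur are known only approximately, so an exact basis and an approximate one must be carried along together.

However, the ideal which defines the loci can be computed with any system of generators of the mixed Tate Lie algebra, even one defined over $\Qp$. If the $p$-adic zeta values are nonzero, the odd components of the logarithm of the period point are themselves such generators. With this choice there is nothing to compute in odd weights, and the cocycle of a rational point is given by a closed formula. Each even component is then the solution of a square linear system, and descent to $Z$ consists of setting some generators equal to zero. This replaces \S\S4--6 of \cite{CDC2}. We also replace the Newton polygon root criterion, which \cite{CDC2} imports from \cite{DC}, by a first-order Taylor estimate. The elimination step is retained. We do not produce a rational basis of motivic periods, since the theorem does not call for one.

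One further point needs care. In \cite{CDC2} the prime $p$ is chosen larger than the auxiliary primes and is then kept fixed as $n$ grows, although the integral depth-1 conjecture lets the auxiliary primes grow with $n$. To obtain halting from the conjecture as stated, we allow $p$ to be one of them. The period formula needed for this is derived in \S\ref{cusp}. That section plays no role when the auxiliary primes avoid $p$.

The closest work other than \cite{CDC2} is that of Li--L\"udtke \cite{LL} and Kim--Li--L\"udtke \cite{KLL}. They pass to Lie algebras, use the functions $L_k$ below, and determine period coefficients in examples of low depth by substituting known points. Such substitution also underlies the determinants of Brown \cite{Brown} and L\"udtke \cite{Lue}. Shrinking $Z$ to gain points is an idea from \cite{DCW, DC}. Taking the components of a period as generators is modeled on Deligne's description of real mixed Hodge structures \cite{DelHodge} and on its $p$-adic analogue \cite[\S1]{CU}. What we add is the use of these generators to make substitution into an algorithm for every $Z$ and every depth.

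\section{Conjectures and theorems}

We recall the standard facts that we use, and then state the conjectures and the theorem. For a finite set of primes $T$ put $Z_T = \Spec \ZZ \setminus T$, and write $Z = Z_S$. Fix an odd prime $p \notin S$, for instance the least one. We reverse the usual sign of the grading, so that Lie algebras lie in positive degrees.

\segment{mtm}{The mixed Tate Galois group and the Goncharov quotient}
Let $\pi_1^\un(Z_T)$ be the unipotent part of the Galois group of mixed Tate motives over $Z_T$. Its graded Lie algebra $\nN(T)$ is free pronilpotent \cite[\S\S1--2]{DG}. In degree $1$ it has a basis $\{\tau_q\}_{q \in T}$ dual to the motivic logarithms $\logu q$. Its abelianization is one-dimensional in each odd degree $k \ge 3$ and zero in even degrees. For such odd $k$, the motivic zeta value $\zeu(k)$ is an additive character of $\pi_1^\un(Z_T)$ of degree $k$. For $T \supset S$, the projection $\nN(T) \to \nN(S)$ preserves the $\tau_q$ with $q \in S$ and kills the others.

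The \emph{Goncharov quotient} is
\[
\nN^G(T) = \nN(T) / [\nN(T)_{\ge 2}, \nN(T)_{\ge 2}].
\]
We write $\pi^G(Z_T)$ for its group and $A^G(Z_T)$ for the graded coordinate ring of that group.

\segment{pl}{The polylog quotient and motivic polylogarithms}
The depth-$n$ polylogarithmic quotient $\pi^\PL$ of the unipotent fundamental group of $X$ at $\vec{1}_0$ has a Lie algebra $\nN^\PL$ with basis $e_0, \dots, e_n$. Here $\deg e_0 = 1$, and for $j,k \ge 1$,
\[
\deg e_k = k, \qquad [e_0,e_k] = e_{k+1}, \qquad [e_j,e_k] = 0,
\]
where $e_{n+1} = 0$. The usual coordinates $\log, \Li_1, \dots, \Li_n$ are obtained by writing an element of $\pi^\PL$ as $\exp(\sum_k \Li_k e_k)\exp(\log \cdot\, e_0)$.

The group $\pi_1^\un(Z_T)$ acts trivially on $\pi^\PL$ \cite[16.13]{Del89}. So for $a \in X(Z_T)$, its action on the canonical de Rham path from $\vec{1}_0$ to $a$ defines a $\Gm$-equivariant homomorphism
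\[
\kappa(a) : \pi_1^\un(Z_T) \to \pi^\PL .
\]
This factors through $\pi^G(Z_T)$ because $e_2, \dots, e_n$ commute. Its coordinates are $\logu a = \sum_q v_q(a) \logu q$ and the motivic polylogarithms $\Liu_k(a)$, with $\Liu_1(a) = -\logu(1-a)$.

\segment{coleman}{$p$-adic polylogarithms}
Let $\log^p$ be the branch of the $p$-adic logarithm which vanishes at $p$, and let $\Li^p_k$ be Coleman's polylogarithms \cite{Col}. They are the coordinates of a map $\beta : X(\Qp) \to \pi^\PL(\Qp)$. We use the following facts.
\begin{enumerate}
\item[(a)] These functions are analytic on each residue disc of $X(\Zp)$, with $d\Li^p_1 = dz/(1-z)$ and $d\Li^p_k = \Li^p_{k-1}\, dz/z$ \cite{Col}.
\item[(b)] Their values at the roots of unity in $X(\Zp)$ lie in $\Zp$ \cite[\S2]{BesFin}.
\item[(c)] Their values at any $a \in X(\QQ)$ can be computed to any given precision \cite{BdJ}. Hence so can $\zeta^p(k) = \Li^p_k(-1)/(2^{1-k}-1)$ for $k \ge 2$.
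\end{enumerate}

\segment{per}{The period point}
The $p$-adic realization of a mixed Tate motive over $\QQ$ is semistable at $p$. The weight filtration on its $D_\st$, formed using our branch of the logarithm, is split both by Frobenius and by the Hodge filtration. Lifting from the associated graded by the first splitting and returning by the second defines a point
\[
\eta \in \pi_1^\un(Z_T)(\Qp)
\]
for every $T$, compatibly with the projections. This is the inverse of the point constructed by Chatzistamatiou--\"Unver \cite{CU}. For $p \notin T$, evaluation at $\eta$ is the usual $p$-adic period map (see \cite{DCW}). It sends $\logu q$ to $\log^p q$ and $\zeu(k)$ to $\zeta^p(k)$, and
\[
\tag{$*$}
\kappa(a)(\eta) = \beta(a) \qquad \text{for } a \in X(Z_T).
\]
Proposition \ref{bad} shows that $(*)$ also holds when $p \in T$.

\segment{loci}{Application to integral points}
Consider the morphism of $\QQ$-schemes
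\[
\ev^G : \pi^G(Z) \times \Hom^\Gm(\pi^G(Z), \pi^\PL) \to \pi^G(Z) \times \pi^\PL
\]
given by $(g,c) \mapsto (g,c(g))$. Pull back the ideal of its scheme-theoretic image along the six maps $z \mapsto (\eta, \beta(\gamma z))$, where $\gamma$ runs over the group $S_3$ generated by $z \mapsto 1-z$ and $z \mapsto 1/z$. The resulting functions define a locally analytic subspace $X(\Zp)_n \subset X(\Zp)$. This is the \emph{polylogarithmic Chabauty--Kim locus} of \cite[\S2.4]{CDC2}. The next two conjectures are also from \cite{CDC2}.

\begin{sconj}[Integral depth-1 conjecture]
\label{depth}
For each $n$ there is a prime $q_M$ such that $T = \{q \le q_M\}$ contains $S$ and has the following property. Every element of $A^G(Z_T)$ of degree $\le n$ is a polynomial in the $\logu q$ with $q \in T$, the $\zeu(k)$ with $k \ge 3$ odd, and the $\Liu_k(a)$ with $2 \le k \le n$ and $a \in X(Z_T)$.
\end{sconj}

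\begin{sconj}[Convergence of polylogarithmic loci]
\label{kim}
For large $n$, the space $X(\Zp)_n$ is equal to $X(Z)$ with its reduced structure.
\end{sconj}

\begin{sthm}[Point-counting; {\cite[Theorem 2.4.6]{CDC2}}]
\label{main}
Apply the point-counting algorithm of segment \ref{pcalg} to $Z$.
\begin{enumerate}
\item If it halts, its output is $X(Z)$.
\item It halts provided that $\zeta^p(k) \neq 0$ for all odd $k \ge 3$ and that conjectures \ref{depth} and \ref{kim} hold for $Z$.
\end{enumerate}
\end{sthm}

\section{Setup}

\segment{Lk}{}
Fix $n$. Put $\ep = \log \eta \in \nN(T)(\Qp)$ and let $\ep_k$ be its component of degree $k$. Put
\[
L(z) = \log \beta(z) = \log^p(z)\, e_0 + \sum_{k=1}^n L_k(z)\, e_k .
\]
If $v$ lies in the span of $e_1, \dots, e_n$ and $D = \operatorname{ad}(xe_0)$, then $\exp(xe_0 + v) = \exp\big(\frac{e^D-1}{D} v\big)\exp(xe_0)$. Hence, in terms of the Bernoulli numbers with $B_1 = -1/2$,
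\[
L_k(z) = \sum_{j=0}^{k-1} \frac{B_j}{j!} (\log^p z)^j \Li^p_{k-j}(z).
\]

\segment{model}{}
Let $\gG(T)$ be the following finite-dimensional graded Lie algebra over $\QQ$. Take the free Lie algebra on symbols $\tau_q$ of degree $1$ ($q \in T$) and $\sigma_k$ of degree $k$ ($k$ odd, $3 \le k \le n$). Divide by the elements of degree $>n$ and by the brackets of two elements of degree $\ge 2$. A homogeneous basis of $\gG(T)$ can be found by linear algebra over $\QQ$.

A graded homomorphism $\gG(T) \to \nN^\PL$, over any $\QQ$-algebra, is the same as an arbitrary assignment
\[
c_{x,y,w} : \quad \tau_q \mapsto x_q e_0 + y_q e_1, \qquad \sigma_k \mapsto w_k e_k .
\]
For $a \in X(Z_T)$ we define one such homomorphism over $\Qp$ by
\[
c_a : \quad \tau_q \mapsto v_q(a)\, e_0 - v_q(1-a)\, e_1, \qquad \sigma_k \mapsto L_k(a)\, e_k .
\]

\begin{sprop}
\label{key}
Suppose that $\zeta^p(k) \neq 0$ for all odd $k \in [3,n]$, and let $T \supset S$. Then $\tau_q \mapsto \tau_q$, $\sigma_k \mapsto \ep_k$ defines a graded isomorphism
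\[
\iota_T : \gG(T) \otimes \Qp \xrightarrow{\ \sim\ } \big(\nN^G(T)/\nN^G(T)_{>n}\big) \otimes \Qp .
\]
The element $u^T = \iota_T^{-1}(\ep)$ has the following properties.
\begin{enumerate}
\item We have $u^S_1 = \sum_{q \in S} \log^p(q)\, \tau_q$, and $u^S_k = \sigma_k$ for odd $k \in [3,n]$.
\item Setting $\tau_q = 0$ for $q \notin S$ takes $u^T$ to $u^S$.
\item For $a \in X(Z_T)$ we have $d\kappa(a) \circ \iota_T = c_a$ and $c_a(u^T) = L(a)$.
\end{enumerate}
\end{sprop}

\begin{proof}
Let $k \in [3,n]$ be odd. Since $\zeu(k)$ is an additive character of degree $k$, its differential kills brackets and takes the value $\zeu(k)(\eta) = \zeta^p(k) \neq 0$ on $\ep_k$. So $\ep_k$ spans the abelianization in degree $k$. Homogeneous lifts of a basis of the abelianization of a free graded Lie algebra are free generators. Thus the $\tau_q$ and these $\ep_k$ freely generate $\nN(T) \otimes \Qp$ up to degree $n$, and $\iota_T$ is an isomorphism.

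Statement (1) follows from the definitions and from $(\logu q)(\eta) = \log^p q$. Statement (2) holds because the projection $\nN(T) \to \nN(S)$ takes $\ep$ to $\ep$. For (3), the logarithm of $(*)$ reads $d\kappa(a)(\ep) = L(a)$. Its odd components show that $d\kappa(a) \circ \iota_T$ agrees with $c_a$ on the $\sigma_k$. They agree on the $\tau_q$ by the formulas for $\logu a$ and $\Liu_1(a)$ in \ref{pl}. So they are equal, and $c_a(u^T) = d\kappa(a)(\ep) = L(a)$.
\end{proof}

\section{Period algorithm}

\segment{comp}{}
To \emph{compute} a $p$-adic number will mean to produce a procedure which returns it to any requested precision. From computed numbers we can compute sums, products, and quotients with nonzero denominator. If a computed number is nonzero, raising the precision will eventually show this. Countably many processes are run \emph{in parallel} by performing, for $N = 1, 2, \dots$, the first $N$ steps of the first $N$ of them.

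The \emph{period algorithm} has input $(S,p,n)$. Its purpose is to compute the coordinates of $u^S$.

\segment{peralg}{Construction}
A \emph{frame} consists of a finite set of primes $T \supset S$ and, for each even $k \le n$, points
\[
a_{k,1}, \dots, a_{k,d_k} \in X(Z_T), \qquad d_k = \dim \gG(T)_k .
\]
Frames can be enumerated. For each even $k \le n$, a frame gives a square system of linear equations in an unknown $v \in \gG(T)_k \otimes \Qp$:
\[
\tag{$E_k$}
c_{a_{k,i}}(v) = L_k(a_{k,i})\, e_k, \qquad i = 1, \dots, d_k .
\]
Its coefficients can be computed by \ref{coleman}(c). Let $\Delta_k$ be its determinant, with $\Delta_k = 1$ if $d_k = 0$.

Treat all frames in parallel, until one is found for which
\[
\prod_{\substack{3 \le k \le n \\ k \text{ odd}}} \zeta^p(k) \cdot \prod_{\substack{2 \le k \le n \\ k \text{ even}}} \Delta_k \neq 0 .
\]
Solve each $(E_k)$ by Cramer's rule, and set $\tau_q = 0$ for $q \notin S$. Output the element of $\gG(S) \otimes \Qp$ with these even components and with the odd components given in \ref{key}(1).

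\begin{sprop}
\label{perprop}
If the period algorithm halts, then the hypothesis of proposition \ref{key} holds and the output is $u^S$. The algorithm halts if that hypothesis and conjecture \ref{depth} hold.
\end{sprop}

\begin{proof}
Suppose that it halts. Then the zeta values are nonzero. By \ref{key}(3), $u^T_k$ is a solution of $(E_k)$, and it is the only one since $\Delta_k \neq 0$. By \ref{key}(1) and (2), the output is $u^S$.

For the second assertion, take $T$ as in the conjecture and let $k \le n$ be even. Every linear form on $\nN^G(T)_k$ is the differential at the identity of a function of degree $k$ in $A^G(Z_T)$. Products of functions of positive degree have zero differential, and the logarithms and zeta values have odd degree. So the differentials of the $\Liu_k(a)$ span the dual of $\nN^G(T)_k$. Choose points $a_{k,i}$ for which they form a basis. The differential of $\Liu_k(a)$ is the $e_k$-coordinate of $d\kappa(a)$, which $\iota_T$ identifies with the $e_k$-coordinate of $c_a$. Hence every $\Delta_k$ is nonzero for this frame, and the search ends.
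\end{proof}

\section{Loci algorithm}

\segment{localg}{}
The \emph{loci algorithm} has input $(S,p,n)$ and outputs a finite family $\mathcal F$ of functions on $X(\Zp)$. Consider the polynomial map of affine spaces over $\QQ$
\[
\ev : \gG(S) \times \Spec \QQ[x,y,w] \to \gG(S) \times \nN^\PL,
\qquad (v;x,y,w) \mapsto \big(v, c_{x,y,w}(v)\big).
\]
Find generators $f_1, \dots, f_N$ for the kernel of $\ev^\sharp$ by Gr\"obner elimination. This is an exact computation over $\QQ$. Run the period algorithm, and form the functions
\[
z \mapsto f_i\big(u^S, L(\gamma z)\big), \qquad 1 \le i \le N, \quad \gamma \in S_3 .
\]
Each is a polynomial in $\log^p(\gamma z)$ and the $\Li^p_k(\gamma z)$ with computed coefficients. Multiply it by a power of $p$ which makes these coefficients lie in $\Zp$. The resulting functions form $\mathcal F$.

\begin{sprop}
\label{locprop}
If the loci algorithm halts, then $\mathcal F$ generates the ideal of $X(\Zp)_n$, and every $F \in \mathcal F$ vanishes on $X(Z)$.
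\end{sprop}

\begin{proof}
The logarithm identifies $\ev^G$ with the map $(v,c) \mapsto (v,c(v))$, where $v \in \nN^G(S)$ and $c$ is a graded homomorphism to $\nN^\PL$. The components of $v$ of degree $>n$ do not affect $c(v)$, so the ideal of the image is extended from the corresponding ideal with these variables omitted. Over $\Qp$, the isomorphism $\iota_S$ identifies the remaining map with $\ev$, and the point $(\eta, \beta(\gamma z))$ with $(u^S, L(\gamma z))$. Kernels of ring maps commute with the extension of scalars from $\QQ$ to $\Qp$. This gives the first assertion.

If $a \in X(Z)$, then $\gamma a \in X(Z)$. So $(u^S, L(\gamma a))$ lies in the image of $\ev$ by \ref{key}(3), and the $f_i$ vanish there.
\end{proof}

\segment{ex}{Example}
Let $S = T = \{2\}$ and $n = 4$, and suppose $\zeta^p(3) \neq 0$. Then $\gG(S)$ has basis $\tau_2, \sigma_3, [\tau_2,\sigma_3]$. The frame consisting of the point $2$ has $\Delta_4 = L_3(2) = \frac78 \zeta^p(3)$, and gives
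\[
u^S = \log^p(2)\, \tau_2 + \sigma_3 + \frac{L_4(2)}{L_3(2)}\, [\tau_2,\sigma_3].
\]
Up to scalars and symmetrization, the resulting functions are
\[
L_2(z) \qquad \text{and} \qquad \log^p(2) L_3(2)\, L_4(z) - L_4(2) \log^p(z)\, L_3(z).
\]
This case was first worked out in \cite{DCW}.

\section{Point counting algorithm}

\begin{slm}
\label{taylor}
For $F \in \mathcal F$, both $F$ and $F'$ map $X(\Zp)$ to $\Zp$. For $b \in X(\Zp)$ and $h \in p\Zp$, we have
\[
F(b+h) \equiv F(b) + F'(b)h \pmod{h^2 \Zp}.
\]
\end{slm}

\begin{proof}
The $\Zp$-algebra generated by $z^{\pm 1}$, $(1-z)^{-1}$, $\log^p$ and the $\Li^p_k$ is stable under $d/dz$. By \ref{coleman}(b), its elements are integral at the root of unity in each residue disc. Since $h^j/j! \in \Zp$, Taylor expansion about these roots shows that they are integral on all of $X(\Zp)$. The $S_3$-translates of this algebra are again stable under $d/dz$ and integral on $X(\Zp)$. Hence $F$ and all its derivatives are integral. Now expand about $b$, and note that $h^{j-2}/j! \in \Zp$ for $j \ge 2$ because $p$ is odd.
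\end{proof}

\segment{test}{}
Let $Y_r$ be the finite set of points of $X(Z)$ whose numerator and denominator are at most $r$ in absolute value. We say that a pair of integers $m \ge r \ge 1$ \emph{passes} if the following two conditions hold.
\begin{enumerate}
\item[(A)] For each $a \in Y_r$, some $F \in \mathcal F$ has $F'(a) \not\equiv 0 \pmod{p^r}$.
\item[(B)] For each integer $b \in X(\Zp)$ with $0 \le b < p^m$ which is not congruent modulo $p^r$ to a point of $Y_r$, some $F \in \mathcal F$ has $F(b) \not\equiv 0 \pmod{p^m}$.
\end{enumerate}
By \ref{coleman}(a) and (c), both conditions can be decided in finite time.

\begin{sprop}
\label{testprop}
If $(r,m)$ passes, then $Y_r = X(Z) = X(\Zp)_n$ as locally analytic spaces. Conversely, if $X(Z) = X(\Zp)_n$ as locally analytic spaces, then some pair passes.
\end{sprop}

\begin{proof}
Suppose that $(r,m)$ passes, and let $z$ be a common zero of $\mathcal F$. By lemma \ref{taylor}, the representative $b$ of $z$ modulo $p^m$ has $F(b) \equiv 0 \pmod{p^m}$ for all $F$. So (B) gives $z = a+h$ with $a \in Y_r$ and $h \in p^r\Zp$. If $h \neq 0$, then for every $F$,
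\[
0 = \frac{F(a+h)-F(a)}{h} \equiv F'(a) \pmod{p^r},
\]
contrary to (A). Thus $X(Z) \subset X(\Zp)_n \subset Y_r \subset X(Z)$ as sets. By (A), the locus is reduced.

Conversely, suppose that $X(Z) = X(\Zp)_n$. At each point of $X(Z)$ some $F$ has a simple zero. So $X(Z)$ is discrete and closed in the compact space $X(\Zp)$, and hence finite. Choose $r$ so large that $Y_r = X(Z)$ and (A) holds. The complement of the balls $a + p^r\Zp$ with $a \in Y_r$ is compact, and on it $\max_F |F|$ is continuous and positive. So (B) holds for large $m$.
\end{proof}

\segment{pcalg}{The algorithm}
For all $n$ in parallel, run the loci algorithm and then test the pairs $(r,m)$ one after another. As soon as a pair passes for some $n$, output $Y_r$ and halt.

\begin{proof}[Proof of theorem \ref{main}]
Part (1) follows from propositions \ref{locprop} and \ref{testprop}. For part (2), take $n$ as in conjecture \ref{kim}. The loci algorithm halts for this $n$ by proposition \ref{perprop}, and some pair then passes by proposition \ref{testprop}.
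\end{proof}

\section{Periods at points of bad reduction}
\label{cusp}

It remains to prove $(*)$ when $p \in T$. This is the formula one expects from Vologodsky's theory \cite{Vol}. We obtain it by specializing the relative comparison theorem that underlies the case of good reduction.

\segment{inputs}{}
Take the base point $b = -1 \in X(\Zp)$. Let $\LL$ be the \'etale local system on $X_\Qp$ whose stalk at $a$ is the $\Qp$-span of the paths from $b$ to $a$, modulo the $(n+1)$st power of the augmentation ideal. Its de Rham counterpart $E$ is the trivial bundle on $\PP^1$ with fiber $\Qp\langle e_0,e_1\rangle/(\text{degree} > n)$ and logarithmic connection
\[
d - e_0\frac{dz}{z} - e_1\frac{dz}{1-z} .
\]
The Hodge splitting of its weight filtration is the grading by degree. Let $t$ be one of the parameters $z$, $1-z$, $1/z$ at the cusps. We use two known results.

\begin{enumerate}
\item[(C)] The bundle $E$ is a logarithmic $F$-isocrystal, with Frobenius normalized to fix $1 \in E_b$. The generating series $G$ of the Coleman iterated integrals from $b$ is a horizontal section fixed by Frobenius. On $0<|t|<1$ it is a polynomial in $\log t$ whose coefficients are power series convergent for $|t|<1$, and Frobenius may be computed there with the lift $t \mapsto t^p$, $\log t \mapsto p\log t$. See \cite{Col, BesTan}.

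\item[(F)] The sheaves $\LL$ and $E$ are associated in the sense of Faltings. See \cite[\S5]{Fal} and \cite[\S7]{Had}, and \cite{Ols} for the logarithmic formalism. On the chart $R = \Zp\langle t, (1-t)^{-1}\rangle$ this means the following. Let $\bar R$ be the normalization of $R$ in the maximal extension unramified outside $pt=0$. Choose a system $t^\flat$ of $p$-power roots of $t$, and make $B = B_\cris(\bar R)$ an $R$-algebra by $t \mapsto [t^\flat]$. Then there is an isomorphism
\[
\LL \otimes B \cong E(R) \otimes_R B
\]
which respects Frobenius, the filtrations and the Galois actions, and which is the standard comparison for Tate twists on the weight-graded pieces. A Galois element $g$ acts on the right-hand side through $B$, followed by parallel transport from $g[t^\flat]$ to $[t^\flat]$.
\end{enumerate}

\begin{sprop}
\label{bad}
For every $T$ and every $a \in X(Z_T)$, we have $\kappa(a)(\eta) = \beta(a)$.
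\end{sprop}

\begin{proof}
If $a \in X(\Zp)$, we may remove $p$ from $T$ and apply \ref{per}. Otherwise $\alpha = t(a)$ is a nonzero element of $p\Zp$ for one of the three parameters $t$. Extend evaluation at $a$ to a map $\bar R \to \bar\ZZ_p$. It takes $t^\flat$ to a system $\alpha^\flat$ of roots of $\alpha$ and induces $B \to B_\cris \subset B_\st$. So (F) specializes to
\[
\LL_a \otimes B_\st \cong E(R) \otimes_{R,\, t \mapsto [\alpha^\flat]} B_\st .
\]
Substitute $[\alpha^\flat]$ for $t$ and $\log[\alpha^\flat]$ for $\log t$ in $G$. The series converge: as $\alpha \in p\Zp$, we have $[\alpha^\flat]^j \in j!\,A_\cris$, while their $j$th coefficients have valuation $\ge -o(j)$. The resulting element $\tilde G$ is fixed by Galois because $G$ is horizontal. It is fixed by Frobenius by (C), since $\varphi[\alpha^\flat] = [\alpha^\flat]^p$. Thus $\tilde G \in D_\st(\LL_a)$ is the Frobenius-fixed lift of the element $1$ of weight zero.

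In $B_\dR$ we have $[\alpha^\flat]/\alpha \in 1 + \mathrm{Fil}^1$. Parallel transport from $[\alpha^\flat]$ to $\alpha$ therefore converges, and gives a filtered Galois-equivariant isomorphism $\LL_a \otimes B_\dR \cong E_a \otimes B_\dR$. It takes $\tilde G$ to $G(a)$, because $G$ is horizontal and the embedding $B_\st \subset B_\dR$ sends $\log[\alpha^\flat]$ to $\log([\alpha^\flat]/\alpha) + \log^p \alpha$. So the Frobenius-fixed lift of $1$, written in the Hodge splitting, is $G(a)$. By the definition of $\eta$, this says that $\eta$ takes the canonical de Rham path from $b$ to $a$ to $G(a)$.

The action of $\eta$ respects composition of paths, and $(*)$ is known for $b$. Writing $\bar G(a)$ for the image of $G(a)$ in $\pi^\PL$, we obtain
\[
\kappa(a)(\eta) = \bar G(a)\, \beta(b) = \beta(a),
\]
where the last equality is the composition law for Coleman integrals.
\end{proof}

\end{document}
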